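\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\one}{\mathbf 1}

\title{Gradient estimates and Liouville theorems for the kinetic Brownian motion under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the kinetic Brownian motion and the Langevin diffusion have the Liouville property on every complete Riemannian manifold with nonnegative Ricci curvature: their harmonic functions of sublinear growth are constant. We assume no symmetry, no upper bound on the curvature and no bound on the injectivity radius. The result comes from a gradient estimate for the semigroup at large time $T$, of the optimal order $T^{-1/2}$. Our method is to homogenise the oscillating integral of the velocity, with an error controlled by the Bochner formula, on each slice of a dyadic partition of time. We also obtain a local limit theorem, Liouville theorems for nonnegative functions, and the Colding--Minicozzi bound for harmonic functions of polynomial growth.
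\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context of the problem}

Let $M$ be a complete Riemannian manifold of dimension $n$ with $\Ric\ge0$. The large time behaviour of its Brownian motion is well understood. Harmonic functions which are positive or of sublinear growth are constant (Yau~\cite{Yau}, Cheng and Yau~\cite{CY}). The heat kernel has Gaussian bounds (Li and Yau~\cite{LY}). The harmonic functions growing at most like a power $q\ge1$ of the distance form a space of dimension $O(q^{n-1})$ (Colding and Minicozzi~\cite{CM}, Li~\cite{Li}).

We ask whether this theory survives when the particle has inertia, so that it follows the geodesic flow and the noise acts on its velocity only. The two standard models are the kinetic Brownian motion, whose velocity diffuses on the unit sphere, and the Langevin diffusion, whose generator is the scalar part of Bismut's hypoelliptic Laplacian. The classical proofs do not apply to them. Their generators are not symmetric and have no Bakry--\'Emery lower bound. Their tangent flows are governed by the full curvature tensor, which a Ricci bound does not control.

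Let us describe what is known. When the noise is large, the rescaled kinetic Brownian motion converges in law to the Brownian motion; see X.-M.~Li~\cite{XML} and Angst, Bailleul and Tardif~\cite{ABT}. On compact manifolds the spectrum converges as well (Kolb, Weich and Wolf~\cite{KWW}, Ren and Tao~\cite{RT}), and so does the kernel of the hypoelliptic Laplacian (Bismut and Lebeau~\cite{BL}). For a fixed noise, exponential convergence to equilibrium is proved by Baudoin and Tardif~\cite{BT} and by Eberle and L\"orler~\cite{EL} under a Poincar\'e inequality, which fails on the noncompact manifolds considered here. In Euclidean space, decay rates without confinement are obtained in~\cite{BDMMS} and periodic media are studied in~\cite{Gad}.

Concerning harmonic functions, the Poisson boundary of the kinetic Brownian motion is computed in~\cite{ABT} for a class of rotationally invariant manifolds. Recently Arnaudon, B\'en\'efice, Bonnefont and F\'eral~\cite{ABBF} proved a gradient estimate of order $T^{-1/2}$ in the Euclidean plane and deduced the Liouville property there. Both works rely on the symmetries of the model. As far as we know, the problem was open for general manifolds with $\Ric\ge0$, and even for convex surfaces.

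As in~\cite{ABBF}, we deduce the Liouville property from an estimate of order $T^{-1/2}$, and we use an identity which also appears there. The position is an oscillating integral of the velocity, and It\^o's formula turns this integral into a martingale with a small remainder. This identity gives both homogenisation and sub-Gaussian bounds. In~\cite{ABBF} this is applied to the Malliavin matrix. On a manifold that matrix is built from Jacobi fields, so we work with the semigroup itself, in $L^2$. The remainder is then a Hessian, and its $L^2$ norm involves the Ricci tensor only.

We borrow three further tools. High frequencies are handled with a variant of the functional of Dolbeault, Mouhot and Schmeiser~\cite{DMS}; the use of the Bochner formula in such estimates is standard, see~\cite{EL}. Localisation is done with Davies' exponential weights~\cite{Dav}. The principle that a rate of homogenisation yields regularity at large scales goes back to Avellaneda and Lin~\cite{AL}, Alexopoulos~\cite{Ale} and Armstrong and Smart~\cite{AS}.

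\subsection{Plan of the paper and main results}

Section~\ref{S2} introduces the two models, their generator $L$ and their semigroup $P_t$. We compare $P_t$ with the operator $Q_t$ which averages over the velocity and then applies the heat semigroup of $M$. Their kernels are denoted by $p_t$ and $h_t$.

Section~\ref{S3} deals with the oscillating integrals. When $\Ric\ge0$, Theorem~\ref{Thom} gives
\[
\|P_t-Q_t\|_{L^2\to L^2}\le \frac{C}{\sqrt t},\qquad t\ge1,
\]
with a numerical constant $C$. In Section~\ref{S4} a weighted form of this bound is iterated from the scale $\sqrt T$ down to the unit scale. The outcome is Proposition~\ref{Pmain}, whose constants depend on the geometry through the dimension alone.

Sections~\ref{S5} and~\ref{S6} contain the main results. Let $\Ric\ge0$, let $z=(x,v)$ and $z'=(x',v')$, and let $V(x,r)$ be the volume of the ball $B(x,r)$. For $T\ge2$ and every $\gamma\in(0,1/2)$, Theorems~\ref{Tgrad} and~\ref{Tllt} give
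\[
|d_zP_Tf|\le \frac{C\Lambda(z)}{\sqrt T}\|f\|_\infty,\qquad
|p_T(z,z')-h_T(x,x')|\le \frac{C\Lambda(z)\Lambda(z')}{T^\gamma\, V(x,\sqrt T)}\,e^{-d(x,x')/\sqrt T},
\]
where $\Lambda(z)$ depends only on the geometry near $z$. By scaling, Theorem~\ref{Tsmall} upgrades the convergence in law of the marginals in~\cite{XML,ABT} to a convergence of the kernels, with a rate, on every complete manifold with Ricci curvature bounded below.

Theorem~\ref{Tliou} states that, when $\Ric\ge0$, a solution of $Lu=0$ is constant if it grows sublinearly, or if it is nonnegative and grows subexponentially. For nonnegative solutions of arbitrary growth our result is less general than Yau's: it concerns the kinetic Brownian motion and requires the curvature tensor and its derivatives to be bounded. Theorem~\ref{TCM} shows that the solutions of growth order $q\ge1$ form a space of dimension at most $Cq^{n-1}$.

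\section{Presentation of the models and preliminary estimates}\label{S2}

\subsection{The models on $SM$ and on $TM$}

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold without boundary, of dimension $n\ge2$. The phase space $\cM$ is a bundle over $M$, with points $z=(x,v)$. Each fibre carries a probability measure $\nu_x$ and a nonnegative symmetric operator $A$ with carr\'e du champ $\Gamma$. We treat two cases together.
\begin{itemize}
\item \emph{Kinetic Brownian motion.} Here $\cM=SM$, the measure $\nu_x$ is uniform, $A=-\frac1{n-1}\Delta_v$ and $\Gamma(f)=\frac1{n-1}|\nabla_vf|^2$. We set $\kappa=1/n$.
\item \emph{Langevin diffusion.} Here $\cM=TM$, the measure $\nu_x$ is standard Gaussian, $A=-\Delta_v+v\cdot\nabla_v$ and $\Gamma(f)=|\nabla_vf|^2$. We set $\kappa=1$.
\end{itemize}
With $X$ the vector field of the geodesic flow, the generator is
\[
L=X-A .
\]
Other intensities $X-\ell^{-1}A$ reduce to this one by rescaling the metric and the time. The diffusion $z_t=(x_t,v_t)$ does not explode, because $|v_t|$ is either constant or the norm of an Ornstein--Uhlenbeck process. Its semigroup $P_t$ leaves $\mu(dz)=dx\,\nu_x(dv)$ invariant. The formal adjoint $L^*=-X-A$ is conjugate to $L$ by the flip $z\mapsto\bar z=(x,-v)$.

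We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\mu)$. Functions on $M$ and subsets of $M$ are identified with their lifts to $\cM$. Let $\Pi f(x)=\int f\,d\nu_x$ and $f^\perp=f-\Pi f$. In both models the first nonzero eigenvalue of $A$ is $1$, and it is attained by linear functions. Hence, for a function $\psi$ on $M$,
\begin{equation}\label{Efibre}
AX\psi=X\psi,\qquad \Gamma(X\psi)\le|\nabla\psi|^2,\qquad \int\Gamma(f)\,d\mu\ge\|f^\perp\|^2 .
\end{equation}

\subsection{The curvature assumption and the heat semigroup}

Unless otherwise stated we assume that
\begin{equation}\label{ERic}
\Ric\ge-\frac1{16nR_*^2}\qquad\text{for some }R_*\in[1,\infty].
\end{equation}
Our main case is $R_*=\infty$, that is $\Ric\ge0$. The letters $C,c$ denote positive constants which depend only on $n$, and on an exponent $\gamma\in(0,1/2)$ when there is one.

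The Bishop--Gromov inequality gives $V(x,s)\le(s/r)^ne^{s/(4R_*)}V(x,r)$ for $r\le s$. Consequently, for $o,x\in M$ and $R\le R_*$,
\begin{equation}\label{Evol}
V(o,R)\le Ce^{d(o,x)/(2R)}V(x,R),\qquad \int_Me^{-d(o,y)/(3R)}\,dy\le CV(o,R).
\end{equation}

Let $D=-\kappa\Delta$, which is self-adjoint on $L^2(M)$ with core $C_c^\infty(M)$, and let $h_t$ be the kernel of $e^{-tD}$. We define
\[
Q_t=e^{-tD}\Pi,\qquad E_t=P_t-Q_t .
\]
Then $Q_sQ_t=Q_{s+t}$, and $E_t1=0$ since $M$ is stochastically complete. We shall use the following classical consequences of the Li--Yau inequality~\cite{LY,Dav}, valid for $t\le R_*^2$:
\begin{gather}
h_t(x,y)+\sqrt t\,|\nabla_xh_t(x,y)|\le\frac{Ce^{-c\,d(x,y)^2/t}}{V(x,\sqrt t)},\qquad
h_t(x,y)\ge\frac{c\,e^{-Cd(x,y)^2/t}}{V(x,\sqrt t)},\label{ELY}\\
h_{t/2}(x,y)\le Ch_t(o,y)\quad\text{if }d(o,x)\le\sqrt t.\label{EHar}
\end{gather}

The size of a function at scale $R$ around $o$ is measured by
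\[
\|f\|_{o,R}^2=\frac1{V(o,R)}\int f^2\,e^{-2d(o,x)/R}\,d\mu .
\]
For $R/2\le r\le R\le R_*$ we have
\begin{equation}\label{Escale}
\|f\|_{o,r}\le C\|f\|_{o,R},\qquad \|f\|_{o,R}\le C\|f\|_\infty .
\end{equation}

\subsection{Local regularity}

The vertical vector fields and their iterated brackets with $X$ span the tangent space of $\cM$. By H\"ormander's theorem~\cite{Hor}, the operators $\lambda-L$ and $\partial_t-L$ are hypoelliptic, and $P_t$ has a smooth kernel $p_t$ with respect to $\mu$. Differentials on $\cM$ are measured in the Sasaki metric.

\begin{lemma}\label{Lloc}
There is a locally bounded function $\Lambda\ge1$ on $\cM$, with $\Lambda(\bar z)=\Lambda(z)$, such that every solution of $\partial_tw=Lw$ on $(-1,1)\times\cM$ satisfies
\[
|w(0,z)|+|d_zw(0,\cdot)|\le\Lambda(z)\sup_{|t|<1}\|w(t,\cdot)\|_{x,1},\qquad z=(x,v).
\]
The number $\Lambda(z)$ depends only on $|v|$ and on the metric in $B(x,1)$. If $\cM=SM$ and if the curvature tensor and each of its covariant derivatives are bounded, then $\Lambda$ can be taken constant.
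\end{lemma}

\begin{proof}
The inequality is the interior hypoelliptic estimate. Its constant is uniform when $|v|$ is bounded and the metric ranges over a $C^\infty$-compact family of metrics on a ball.

For the last claim, choose $r\le1/4$ such that $\exp_x$ is a local diffeomorphism on the ball $\tilde B(4r)\subset T_xM$ for all $x$. The pulled back metrics form a $C^\infty$-precompact family. So the left hand side is bounded, uniformly in $z$, by a multiple of the $L^2$ norm of the lift of $w$ over $(-1,1)\times\tilde B(r)$. Suppose that some point has $N$ preimages in $\tilde B(r)$. By lifting paths of length less than $2r$, every point of $B(x,r)$ has at least $N$ preimages in $\tilde B(3r)$. Thus $NV(x,r)\le\operatorname{vol}\tilde B(3r)$, and $NV(x,1)$ is bounded. This is the normalisation used in $\|\cdot\|_{x,1}$.
\end{proof}

\section{Oscillating integrals along the geodesic flow}\label{S3}

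Let $\psi$ be a smooth function on $M$. By~\eqref{Efibre} we have $LX\psi=X^2\psi-X\psi$, so It\^o's formula gives
\begin{equation}\label{EIto}
\int_0^t\langle\nabla\psi(x_s),v_s\rangle\,ds=N_t+X\psi(z_0)-X\psi(z_t)+\int_0^t\nabla^2\psi(v_s,v_s)\,ds,
\end{equation}
with $N$ a local martingale. For a linear function in the plane the last term vanishes, and this is the identity used in~\cite[Section~3]{ABBF}. In general the last integrand is the sum of $\kappa\Delta\psi$ and of
\[
Y\psi:=X^2\psi+D\psi,
\]
which has mean zero in each fibre. A second use of It\^o's formula would bring in third derivatives of $\psi$, which the Ricci tensor does not control. We shall instead absorb $Y\psi$ by the dissipation of $A$. This leads to the following two estimates.

\begin{theorem}\label{Thom}
There is a numerical constant $C$ such that $\|E_t\|_{L^2(\mu)\to L^2(\mu)}\le Ct^{-1/2}$ for $1\le t\le R_*^2$.
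\end{theorem}

\begin{theorem}\label{Tweight}
For $\gamma\in(0,1/2)$, $o\in M$, $R>0$ and $1\le t\le R_*^2$,
\[
\|E_tf\|_{o,R}\le Ct^{-\gamma}e^{Ct/R^2}\|f\|_{o,R}.
\]
\end{theorem}

We need two lemmas. The first one is the sub-Gaussian bound. It rests on the same relation $AX\psi=X\psi$ as~\eqref{EIto}.

\begin{lemma}\label{Lsub}
Let $\psi$ be an $a$-Lipschitz function on $M$. Then $P_t$ is a strongly continuous semigroup on $L^2(e^{2\psi}\mu)$, of norm at most $e^{a^2t}$. Its generator has $C_c^\infty(\cM)$ as a core, and its domain consists of all $f\in L^2(e^{2\psi}\mu)$ such that the distribution $Lf$ belongs to $L^2(e^{2\psi}\mu)$.
\end{lemma}

In particular $P_tu=u$ if $Lu=0$ and $u$ lies in one of these spaces. The lemma also shows that the adjoint $P_t^*$ in $L^2(\mu)$ is the conjugate of $P_t$ by the flip, so that $p_t(z,z')=p_t(\bar z',\bar z)$.

\begin{lemma}\label{Lcor}
The maps $X$ and $Y$ extend from $C_c^\infty(M)$ to $\Dom(D^{1/2})$ and $\Dom(D)$ respectively, with values in $\ker\Pi$, and
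\begin{equation}\label{EBoch}
\|X\psi\|=\|D^{1/2}\psi\|,\qquad \|Y\psi\|^2\le2\|D\psi\|^2+2R_*^{-2}\|D^{1/2}\psi\|^2 .
\end{equation}
Moreover, in the sense of the generator of $P_t^*$, we have $L^*\psi=-X\psi$ for $\psi\in\Dom(D^{1/2})$, and
\begin{equation}\label{Ecor}
L^*X\psi=D\psi-Y\psi-X\psi\qquad\text{for }\psi\in\Dom(D).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lsub}]
Let $f\in C_c^\infty(\cM)$ and $F=e^\psi f$. By~\eqref{Efibre} and an integration by parts in the fibre, $\int F^2X\psi\,d\mu=2\int F\,\Gamma(F,X\psi)\,d\mu$. Therefore
\begin{equation}\label{Ediss}
\int fLf\,e^{2\psi}d\mu=-\int\big(F^2X\psi+\Gamma(F)\big)d\mu
\le\int\Big(2a|F|\sqrt{\Gamma(F)}-\Gamma(F)\Big)d\mu\le a^2\|F\|^2 .
\end{equation}

The rest is the usual cut-off argument, as in~\cite{HN}. Let $\lambda>a^2$ and let $w\in L^2(e^{2\psi}\mu)$ solve $Lw=\lambda w$. Then $w$ is smooth. Take a smooth cut-off $\chi=\chi_1(x)\chi_2(|v|)$ with values in $[0,1]$, where $\chi_2=1$ in the case of $SM$. Applying~\eqref{Ediss} to $\chi w$ gives
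\[
(\lambda-a^2)\int\chi^2w^2e^{2\psi}d\mu\le\int\big(|X\chi|+\Gamma(\chi)\big)w^2e^{2\psi}d\mu .
\]
We have $X\chi_2=0$. Let first $\chi_1\to1$ and then $\chi_2\to1$, with gradients tending to $0$ uniformly. We get $w=0$.

The same argument for $L^*$ and $-\psi$ shows that $(\lambda-L)C_c^\infty$ is dense in $L^2(e^{2\psi}\mu)$. By the Lumer--Phillips theorem, the closure of $L|_{C_c^\infty}$ generates a semigroup of norm at most $e^{a^2t}$. Its domain is the maximal one, because $\lambda-L$ is injective on the latter.

If $\psi$ is bounded, $P_t$ is a strongly continuous semigroup on this space whose generator extends $L|_{C_c^\infty}$, so the two semigroups agree. For general $\psi$, the bound on $P_t$ follows by truncating $\psi$ and using Fatou's lemma, and the identification is then the same.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lcor}]
Let $\psi\in C_c^\infty(M)$. The moments of order at most four of $\nu_x$ give
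\[
\Pi X\psi=\Pi Y\psi=0,\qquad \Pi|X\psi|^2=\kappa|\nabla\psi|^2,\qquad \Pi|Y\psi|^2\le2\kappa^2|\nabla^2\psi|^2 .
\]
Then~\eqref{EBoch} follows from~\eqref{ERic} and the Bochner formula
\[
\int_M|\nabla^2\psi|^2dx=\int_M\big((\Delta\psi)^2-\Ric(\nabla\psi,\nabla\psi)\big)dx .
\]
The formulae for $L^*$ follow from~\eqref{Efibre} and the description of the domain in Lemma~\ref{Lsub}. Everything extends by closure, since $C_c^\infty(M)$ is a core for $D$ and for $D^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thom}]
We treat the low frequencies in a first step and the high frequencies in a second one. The third step combines them into a bound of order $t^{-1/4}$, and the last one squares this bound. All constants in this proof are numerical.

Let $f\in\Dom(L)$ with $\|f\|=1$, and put $f_s=P_sf$. By~\eqref{Efibre}, the inequality $\langle LF,F\rangle\le-\|F^\perp\|^2$ holds on the core, hence on the whole domain. Thus
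\begin{equation}\label{Eenergy}
\int_0^\infty\|f_s^\perp\|^2ds\le\frac12 .
\end{equation}

\underline{Step 1:} Let $\psi\in\Dom(D^2)$, $\psi_s=e^{-sD}\psi$ and $0\le t\le R_*^2$. By Lemma~\ref{Lcor},
\[
\frac d{ds}\big\langle f_s,\psi_{t-s}-X\psi_{t-s}\big\rangle=\big\langle f_s^\perp,Y\psi_{t-s}-XD\psi_{t-s}\big\rangle .
\]
Integrating, we obtain the $L^2$ counterpart of~\eqref{EIto}:
\[
\langle E_tf,\psi\rangle=\langle f_t,X\psi\rangle-\langle f,X\psi_t\rangle+\int_0^t\big\langle f_s^\perp,Y\psi_{t-s}-XD\psi_{t-s}\big\rangle ds .
\]
The spectral theorem and~\eqref{EBoch} give
\[
\int_0^t\|Y\psi_s\|^2ds\le3\|D^{1/2}\psi\|^2,\qquad \int_0^t\|XD\psi_s\|^2ds\le\tfrac12\|D\psi\|^2 .
\]
With~\eqref{Eenergy} this bounds $\|E_t^*\psi\|$, which equals $\|E_t\psi\|$ by the flip:
\begin{equation}\label{Elow}
\|E_t\psi\|=\|E_t^*\psi\|\le C\big(\|D^{1/2}\psi\|+\|D\psi\|\big).
\end{equation}
Put $\Pi_\lambda=\one_{[0,\lambda]}(D)\Pi$. For $0\le t\le R_*^2$, $0<\lambda\le1$ and $\tau\ge1/2$, we deduce from~\eqref{Elow} that
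\begin{equation}\label{Elow2}
\|E_t\Pi_\lambda\|\le C\sqrt\lambda,\qquad \|E_tQ_\tau\|+\|Q_\tau E_t\|\le C\tau^{-1/2}.
\end{equation}

\underline{Step 2:} Fix $0<\lambda\le1$ and let $G=D^{-1/2}\one_{(\lambda,\infty)}(D)$. The operator $J=XG$ is a contraction from $L^2(M)$ to $\ker\Pi$. Hence $K=JG\Pi$ has norm at most $\lambda^{-1/2}$. Put
\[
\eta_s=(\Pi-\Pi_\lambda)f_s,\qquad \phi_s=G^2\eta_s,\qquad \zeta_s=K^*f_s=GJ^*f_s^\perp .
\]
Then $Kf_s=X\phi_s$ and $D\phi_s=\eta_s$. By Lemma~\ref{Lcor},
\[
\frac d{ds}\langle f_s,Kf_s\rangle=\langle f_s,L^*X\phi_s\rangle+\langle f_s,L^*\zeta_s\rangle
=\|\eta_s\|^2-\big\langle f_s^\perp,Y\phi_s+X\phi_s+X\zeta_s\big\rangle .
\]
From~\eqref{EBoch} we get $\|Y\phi_s\|+\|X\phi_s\|\le3\lambda^{-1/2}\|\eta_s\|$ and $\|X\zeta_s\|\le\|f_s^\perp\|$. So the derivative is at least $\frac12\|\eta_s\|^2-6\lambda^{-1}\|f_s^\perp\|^2$. We integrate and use~\eqref{Eenergy}:
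\begin{equation}\label{Ehigh}
\int_0^\infty\|f_s-\Pi_\lambda f_s\|^2ds=\int_0^\infty\big(\|\eta_s\|^2+\|f_s^\perp\|^2\big)ds\le\frac C\lambda .
\end{equation}

\underline{Step 3:} Let $1\le t\le R_*^2$ and $\lambda=t^{-1/2}$. By~\eqref{Ehigh}, there is $s\in[0,t/2]$ with $\|f_s-\Pi_\lambda f_s\|\le Ct^{-1/4}$. We write
\[
E_tf=E_{t-s}(f_s-\Pi_\lambda f_s)+E_{t-s}\Pi_\lambda f_s+Q_{t-s}E_sf .
\]
Since $\|E_{t-s}\|\le2$, the bounds~\eqref{Elow2} give $\|E_tf\|\le Ct^{-1/4}$. By density, $\|E_t\|\le Ct^{-1/4}$.

\underline{Step 4:} Expanding $P_{2t}=(Q_t+E_t)^2$ gives $E_{2t}=E_t^2+E_tQ_t+Q_tE_t$. By Step 3 and~\eqref{Elow2}, each term has norm at most $Ct^{-1/2}$. This proves the theorem for times at least $2$. For smaller times it suffices that $\|E_t\|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tweight}]
Let $\theta=1-2\gamma$ and $\psi=-d(o,\cdot)/(\theta R)$. On $L^2(e^{2\psi}\mu)$, both $P_t$ and $Q_t$ have norm at most $e^{t/(\theta R)^2}$. For $P_t$ this is Lemma~\ref{Lsub}, and for $Q_t$ it is Davies' estimate~\cite{Dav}. By the Stein--Weiss interpolation theorem~\cite{SW}, the norm of $E_t$ on $L^2(e^{2\theta\psi}\mu)$ is at most
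\[
\big(Ct^{-1/2}\big)^{1-\theta}\big(2e^{t/(\theta R)^2}\big)^\theta .\qedhere
\]
\end{proof}

\section{Slicing of time and descent to the unit scale}\label{S4}

Theorem~\ref{Tweight} describes $P_Tf$ on average over a ball of radius $\sqrt T$. Restricting it to a ball of radius $1$ may cost a factor $T^{n/4}$, which exceeds the gain. The next proposition removes this loss. It is the key estimate of the paper.

\begin{proposition}\label{Pmain}
Let $o\in M$ and $1\le T\le R_*^2$, and suppose that $\|f\|_{o,\sqrt T}<\infty$. There is a real number $a$ such that, for every $\gamma\in(0,1/2)$,
\[
\sup_{|t-T|\le1}\|P_tf-a\|_{o,1}\le\frac C{\sqrt T}\|f\|_{o,\sqrt T},\qquad
|a-Q_Tf(o)|\le\frac C{T^\gamma}\|f\|_{o,\sqrt T}.
\]
\end{proposition}

Its proof uses the following property of the heat semigroup, which is checked at the end of the section.

\begin{lemma}\label{Lheat}
Let $R\le R_*$, $R^2/2\le t\le R^2$ and $r\le R/2$. Then
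\[
|Q_tf(o)|\le C\|f\|_{o,R},\qquad \|Q_tf-Q_tf(o)\|_{o,r}\le C\frac rR\|f\|_{o,R}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Pmain}]
Let $R_j=2^{-j}\sqrt T$, and let $m\ge0$ be such that $1\le R_m<2$. We slice $[0,T]$ at the times $s_j=T-R_j^2$, $0\le j\le m$. Put
\[
f_j=P_{s_j}f,\qquad e_0=f,\qquad e_{j+1}=E_{s_{j+1}-s_j}f_j .
\]
Thus $e_{j+1}$ is the error made on the slice $[s_j,s_{j+1}]$, which has length $\frac34R_j^2$. By induction on $k$,
\begin{equation}\label{EDuh}
f_k=e_k+\sum_{j<k}Q_{s_k-s_j}e_j,\qquad\text{where }\ \tfrac34R_j^2\le s_k-s_j\le R_j^2 .
\end{equation}
We measure each error at its own scale, and set
\[
b_j=\frac{\|e_j\|_{o,R_j}}{R_j},\qquad \Sigma_k=\sum_{j\le k}b_j,\qquad a_k=\sum_{j<k}Q_{s_k-s_j}e_j(o).
\]
Apply Lemma~\ref{Lheat} to each term of the sum in~\eqref{EDuh}, with $R=R_j$ and $r=R_k$. This gives
\begin{equation}\label{Eosc}
\|f_k-a_k\|_{o,R_k}\le CR_k\Sigma_k .
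\end{equation}

Since $E_t$ vanishes on constants, $e_{k+1}=E_{s_{k+1}-s_k}(f_k-a_k)$. For $k<m$, Theorem~\ref{Tweight} together with~\eqref{Escale} and~\eqref{Eosc} therefore yields
\[
b_{k+1}\le CR_k^{-2\gamma}\Sigma_k,\qquad\text{hence}\qquad \Sigma_{k+1}\le\big(1+CR_k^{-2\gamma}\big)\Sigma_k .
\]
As $R_k\ge2^{m-k}$, the product of these factors is bounded independently of $T$. It follows that
\begin{equation}\label{Eb}
\Sigma_m\le Cb_0,\qquad b_j\le CR_j^{-2\gamma}b_0\quad(1\le j\le m),\qquad\text{with }\ b_0=\frac{\|f\|_{o,\sqrt T}}{\sqrt T}.
\end{equation}

Take $a=a_m$. If $|t-T|\le1$, then $0\le t-s_m\le5$ and $P_tf-a=P_{t-s_m}(f_m-a_m)$. The first inequality now follows from Lemma~\ref{Lsub}, \eqref{Escale}, \eqref{Eosc} and~\eqref{Eb}.

For the second one, the case $m=0$ is contained in Lemma~\ref{Lheat}, since then $a=0$ and $T<4$. If $m\ge1$, the same lemma and~\eqref{Eb} give
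\[
|a-Q_{s_m}f(o)|\le C\sum_{1\le j<m}R_jb_j\le Cb_0\sum_{j\ge1}R_j^{1-2\gamma}\le CT^{-\gamma}\|f\|_{o,\sqrt T}.
\]
Finally $Q_T=Q_{R_m^2}Q_{s_m}$, so two more uses of Lemma~\ref{Lheat} give
\[
|Q_Tf(o)-Q_{s_m}f(o)|\le C\|Q_{s_m}f-Q_{s_m}f(o)\|_{o,R_m}\le Cb_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lheat}]
Write $\rho=d(o,x)$. By~\eqref{ELY}, the Cauchy--Schwarz inequality and~\eqref{Evol},
\begin{align*}
|Q_tf(x)|+R|\nabla Q_tf(x)|
&\le\frac{CV(o,R)^{1/2}}{V(x,R)}\Big(\int_Me^{-c\,d(x,y)^2/R^2}e^{2d(o,y)/R}dy\Big)^{1/2}\|f\|_{o,R}\\
&\le C\Big(\frac{V(o,R)}{V(x,R)}\Big)^{1/2}e^{\rho/R}\|f\|_{o,R}\le Ce^{3\rho/(2R)}\|f\|_{o,R}.
\end{align*}
Taking $x=o$ gives the first bound. Integrating along a minimising geodesic and using $r\le R/2$, we get
\[
|Q_tf(x)-Q_tf(o)|^2e^{-2\rho/r}\le C\frac{\rho^2}{R^2}e^{-\rho/(2r)}\|f\|_{o,R}^2\le C\frac{r^2}{R^2}e^{-\rho/(3r)}\|f\|_{o,R}^2 .
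\]
The second bound follows from~\eqref{Evol}.
\end{proof}

\section{Gradient estimates and local limit theorems}\label{S5}

We now combine Proposition~\ref{Pmain} with the local estimate of Lemma~\ref{Lloc}. The three theorems below hold for both models.

\begin{theorem}\label{Tgrad}
Assume~\eqref{ERic}. Let $1\le T\le R_*^2$, $\gamma\in(0,1/2)$ and $z=(x,v)\in\cM$. If $\|f\|_{x,\sqrt T}<\infty$, then
\begin{equation}\label{Egrad}
|d_zP_Tf|\le\frac{C\Lambda(z)}{\sqrt T}\|f\|_{x,\sqrt T},\qquad
|P_Tf(z)-Q_Tf(x)|\le\frac{C\Lambda(z)}{T^\gamma}\|f\|_{x,\sqrt T}.
\end{equation}
In particular, if $\Ric\ge0$, both bounds hold for all $T\ge1$ with $\|f\|_\infty$ on the right.
\end{theorem}

\begin{theorem}\label{Tllt}
Assume~\eqref{ERic}. For $2\le T\le R_*^2$, $\gamma\in(0,1/2)$ and $z,z'\in\cM$,
\[
|p_T(z,z')-h_T(x,x')|\le\frac{C\Lambda(z)\Lambda(z')}{T^\gamma\,V(x,\sqrt T)}\,e^{-d(x,x')/\sqrt T}.
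\]
\end{theorem}

The last statement concerns the limit of strong noise. Let $P_t^\ell$ be the semigroup generated by $\ell^{-1}X-\ell^{-2}A$, and let $p_t^\ell$ be its kernel with respect to $\mu$.

\begin{theorem}\label{Tsmall}
Assume only that $\Ric$ is bounded below. For every $t>0$ and $\alpha\in(0,1)$,
\[
p_t^\ell(z,z')=h_t(x,x')+O(\ell^\alpha)\qquad\text{as }\ell\to0,
\]
uniformly for $z,z'$ in compact subsets of $\cM$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Tgrad}]
By density we may assume $f\in C_c^\infty(\cM)$. Let $a$ be given by Proposition~\ref{Pmain} with $o=x$, and apply Lemma~\ref{Lloc} to $w(t,\cdot)=P_{T+t}f-a$. We obtain
\[
|P_Tf(z)-a|+|d_zP_Tf|\le C\Lambda(z)T^{-1/2}\|f\|_{x,\sqrt T}.
\]
Together with the bound on $a-Q_Tf(x)$, this proves~\eqref{Egrad}. The last claim follows from~\eqref{Escale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tllt}]
Let $1\le\tau\le R_*^2$. By duality, the second bound in~\eqref{Egrad} reads
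\begin{equation}\label{EL2}
\Big\|\big(p_\tau(z,\cdot)-h_\tau(x,\cdot)\big)e^{d(x,\cdot)/\sqrt\tau}\Big\|\le\frac{C\Lambda(z)}{\tau^\gamma\,V(x,\sqrt\tau)^{1/2}} .
\end{equation}
In the same way, Lemma~\ref{Lheat} gives $\|h_\tau(x,\cdot)e^{d(x,\cdot)/\sqrt\tau}\|\le CV(x,\sqrt\tau)^{-1/2}$. By the flip, \eqref{EL2} also holds for $p_\tau(\cdot,z')$, with $z',x'$ in place of $z,x$.

Take $\tau=T/2$. We have $p_T(z,z')=\langle p_\tau(z,\cdot),p_\tau(\cdot,z')\rangle$, and likewise for $h_T$. The Cauchy--Schwarz and triangle inequalities give
\[
|p_T(z,z')-h_T(x,x')|\le\frac{C\Lambda(z)\Lambda(z')\,e^{-d(x,x')/\sqrt\tau}}{\tau^\gamma\,V(x,\sqrt\tau)^{1/2}V(x',\sqrt\tau)^{1/2}} .
\]
We conclude with~\eqref{Evol}, noting that $3/(4\sqrt\tau)\ge1/\sqrt T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsmall}]
Choose $r_0>0$ with $\Ric\ge-1/(16nr_0^2)$. For $\ell\le r_0$, the metric $\ell^{-2}g$ satisfies~\eqref{ERic} with $R_*=r_0/\ell$. After the change of variable $v\mapsto\ell v$ its generator is $\ell X-A$, so its semigroup at time $t/\ell^2$ is $P_t^\ell$. As $\ell\to0$, its unit balls centred in a fixed compact set converge smoothly to the Euclidean ball. Hence the constants $\Lambda$ stay bounded on compact subsets of $\cM$.

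Fix an integer $N\ge3$ with $\tau=t/N\le r_0^2$. Rescaling Theorem~\ref{Thom} and~\eqref{EL2}, with $\gamma=\alpha/2$, gives
\[
\|P_\tau^\ell-Q_\tau\|=O(\ell),\qquad
\|p_\tau^\ell(z,\cdot)-h_\tau(x,\cdot)\|+\|p_\tau^\ell(\cdot,z')-h_\tau(\cdot,x')\|=O(\ell^\alpha).
\]
It remains to insert these bounds into $p_t^\ell(z,z')=\big\langle p_\tau^\ell(z,\cdot),(P_\tau^\ell)^{N-2}p_\tau^\ell(\cdot,z')\big\rangle$.
\end{proof}

\begin{remark}
The order $T^{-1/2}$ of the gradient cannot be improved. On $\R^n$ take $f=\sin(x_1/\sqrt T)$. Translation invariance and the second bound in~\eqref{Egrad} give $\sqrt T\,\partial_{x_1}P_Tf(0,v)\to e^{-\kappa}$.
\end{remark}

\begin{remark}
If $\Ric\ge0$, Theorem~\ref{Tllt} and~\eqref{ELY} show that $p_T(z,z')/h_T(x,x')\to1$ as $T\to\infty$. Thus $\int^\infty p_T(z,z')\,dT$ is finite if and only if $\int^\infty V(x,\sqrt T)^{-1}dT$ is finite, which is the criterion for transience of the Brownian motion.
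\end{remark}

\section{Application to harmonic functions}\label{S6}

In this section $\Ric\ge0$. A function $u$ on $\cM$ is $L$-harmonic if it is smooth and $Lu=0$. We fix $o\in M$, write $B_R=B(o,R)$, and measure the growth of $u$ by
\[
N_u(R)=\Big(\frac1{V(o,R)}\int_{B_R}u^2\,d\mu\Big)^{1/2},\qquad R\to\infty .
\]
Summing over dyadic annuli gives
\begin{equation}\label{EN}
e^{-1}N_u(R)\le\|u\|_{o,R}\le C\sum_{j\ge0}2^{jn/2}e^{-2^{j-1}}N_u(2^jR).
\end{equation}
So $N_u(R)$ and $\|u\|_{o,R}$ obey the same polynomial bounds.

\begin{theorem}\label{Tliou}
Let $M$ be complete with $\Ric\ge0$. An $L$-harmonic function $u$ is constant in each of the following cases.
\begin{enumerate}
\item $N_u(R)=o(R)$. This includes all bounded functions.
\item $u\ge0$ and $N_u(R)=O(e^{\varepsilon R})$ for every $\varepsilon>0$.
\item $u\ge0$, $\cM=SM$, and the curvature tensor and each of its covariant derivatives are bounded.
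\end{enumerate}
\end{theorem}

\begin{theorem}\label{TCM}
Let $M$ be complete with $\Ric\ge0$. For $q\ge1$, the space $\cH_q$ of $L$-harmonic functions with $N_u(R)=O(R^q)$ has dimension at most $Cq^{n-1}$, where $C$ depends only on $n$.
\end{theorem}

In both proofs we take $\gamma=1/4$.

\begin{proof}[Proof of Theorem~\ref{Tliou}]
In the first two cases all the norms $\|u\|_{x,R}$ are finite. Hence $P_tu=u$ by Lemma~\ref{Lsub}, that is
\begin{equation}\label{Efix}
u=Q_tu+E_tu .
\end{equation}

\underline{Case 1:} Proposition~\ref{Pmain} with $T=R^2$ and~\eqref{EN} give
\[
\inf_{a\in\R}\|u-a\|_{o,1}\le\frac CR\|u\|_{o,R}\xrightarrow[R\to\infty]{}0 .
\]
The weight in $\|\cdot\|_{o,1}$ is positive everywhere, so $u$ is constant.

\underline{Case 2:} We first show that $u$ has polynomial growth. For $R$ large, Theorem~\ref{Tweight} gives $\|E_{R^2}u\|_{x,R}\le\frac12\|u\|_{x,R}$ for all $x$. By~\eqref{ELY} and~\eqref{Evol},
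\[
\|h_{R^2}(\cdot,y)\|_{x,R}\le CV(x,R)^{-1}e^{-3d(x,y)/(4R)} .
\]
So~\eqref{Efix} and Minkowski's inequality yield
\begin{equation}\label{ERH}
\|u\|_{x,R}\le2\|Q_{R^2}u\|_{x,R}\le\frac C{V(x,R)}\int u\,e^{-3d(x,\cdot)/(4R)}d\mu .
\end{equation}

Let $w=e^{-d(o,\cdot)/(2R)}$ and $t=\beta^2R^2$, with $\beta\ge1$. Suppose that $d(o,x)\ge2\sqrt t$, and let $y$ be the point at distance $2\sqrt t$ from $x$ on a minimising geodesic to $o$. On $B(y,\sqrt t)$ we have $w\ge e^{\beta/2}w(x)$, and by~\eqref{ELY} the kernel $h_t(x,\cdot)$ gives this ball a mass at least $c$. We can thus fix $\beta$, depending only on $n$, such that
\begin{equation}\label{Ew}
Q_tw\ge2w\qquad\text{outside }B_{2\beta R}.
\end{equation}
Next we use volume doubling, Theorem~\ref{Tweight} and~\eqref{ERH}, in this order:
\[
\int w|E_tu|\,d\mu\le C\int_Mw(x)\|E_tu\|_{x,R}\,dx\le\frac C{\sqrt R}\int_Mw(x)\|u\|_{x,R}\,dx\le\frac C{\sqrt R}\int wu\,d\mu .
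\]
For the last step, note that $w(x)\le w(y)e^{d(x,y)/(2R)}$, and that $\int_MV(x,R)^{-1}e^{-d(x,y)/(4R)}dx\le C$ because $\Ric\ge0$. For $R$ large, \eqref{Ew} and~\eqref{Efix} now give
\[
2\int_{M\setminus B_{2\beta R}}wu\,d\mu\le\int u\,Q_tw\,d\mu=\int w\,Q_tu\,d\mu\le\frac32\int wu\,d\mu .
\]
The last integral is finite, so
\[
e^{-2\beta}\int_{B_{4\beta R}}u\,d\mu\le\int wu\,d\mu\le4\int_{B_{2\beta R}}u\,d\mu .
\]
This doubling inequality shows that $\int_{B_R}u\,d\mu$ grows polynomially. By~\eqref{ERH}, so does $N_u$.

Suppose then that $N_u(R)=O(R^q)$ with $q\ge1$, and let $T=R^2$. Proposition~\ref{Pmain} gives $\|u-a\|_{o,1}=O(R^{q-1})$. Hence $a=O(R^{q-1})$ and $Q_Tu(o)=O(R^{q-1/2})$. By~\eqref{EHar}, we have $0\le Q_{T/2}u\le CQ_Tu(o)$ on $B_R$. From~\eqref{Efix} and Theorem~\ref{Tweight} we obtain
\[
N_u(R)\le CQ_Tu(o)+C\|E_{T/2}u\|_{o,R}=O(R^{q-1/2}).
\]
After finitely many repetitions we are in Case 1.

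\underline{Case 3:} Here the constants may depend on $M$. The particle has unit speed, so it stays in a compact set up to time $T$, and It\^o's formula gives $P_Tu=u$. By Lemma~\ref{Lloc}, $\Lambda$ is constant. For $R$ large, Theorem~\ref{Tllt} and~\eqref{ELY} therefore give
\[
\frac c{V(x,R)}\one_{\{d(x,x')\le R\}}\le p_{R^2}(z,z')\le\frac C{V(x,R)}e^{-d(x,x')/R}.
\]
Fix $z_0$ above $o$. The lower bound gives $\int_{B_R}u\,d\mu\le CV(o,R)u(z_0)$ for all large $R$. Given $z$, take $R\ge d(o,x)$ large and sum the upper bound over dyadic annuli around $o$. We get $u(z)=P_{R^2}u(z)\le Cu(z_0)$. So $u$ is bounded, and Case 1 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TCM}]
If $M$ is compact, $N_u$ is bounded and Theorem~\ref{Tliou} applies. Assume that $M$ is noncompact. We select good radii, replace $L$-harmonic functions by harmonic functions on the corresponding balls, and count the latter as in Li~\cite{Li}. We use two results of Li and Schoen~\cite{LS}: the first Dirichlet eigenvalue of $B_R$ is at least $cR^{-2}$, and a harmonic function $H$ on $B(x,s)$ satisfies $H(x)^2\le CV(x,s)^{-1}\int_{B(x,s)}H^2$.

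\underline{Step 1:} Let $\cK\subset\cH_q$ have finite dimension $k\ge1$, and put $\theta=2q+n+1$. Let $G(r)$ be the Gram matrix in $L^2(B_r,\mu)$ of a fixed basis of $\cK$. It is continuous and nondecreasing in $r$, and positive definite for $r$ large. Moreover $r^{-k\theta}\det G(r)\to0$. By maximising this function over half-lines, we find arbitrarily large $r$ such that
\begin{equation}\label{Edet}
\det G(r')\le(r'/r)^{k\theta}\det G(r)\qquad\text{for all }r'\ge r .
\end{equation}
The eigenvalues of $G(r')$ relative to $G(r)$ are at least $1$, so each of them is at most $(r'/r)^{k\theta}$. Put $R=(1+1/\theta)r$. Summing over annuli gives
\begin{equation}\label{Egood}
V(o,R)^{1/2}\|u\|_{o,R}\le C'\|u\|_{L^2(B_R)},\qquad u\in\cK .
\end{equation}
Here and below, $C'$ may depend on $k$ and $q$ but not on $r$.

\underline{Step 2:} For $u\in\cK$, put $t=R^2/2$ and $\phi=t^{-1}\int_t^{2t}Q_su\,ds$. By~\eqref{Efix},
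\[
u-\phi=\frac1t\int_t^{2t}E_su\,ds,\qquad D\phi=\frac1t\big(E_{2t}u-E_tu\big).
\]
Let $\xi\in H_0^1(B_R)$ solve $D\xi=D\phi$, and set $Hu=\phi-\xi$. The map $H$ is linear and $Hu$ is harmonic on $B_R$. Theorem~\ref{Tweight}, the eigenvalue bound and~\eqref{Egood} give
\begin{equation}\label{Eapp}
\|u-Hu\|_{L^2(B_R)}\le C'R^{-1/2}\|u\|_{L^2(B_R)} .
\end{equation}

\underline{Step 3:} Take $r$ so large that $C'R^{-1/2}\le k^{-1/2}$, and let $u_1,\dots,u_k$ be a basis of $\cK$ which is orthonormal in $L^2(B_R)$. Let $x\in B_r$ and $s=d(o,x)$. The mean value inequality on $B(x,R-s)$ and the Bishop--Gromov inequality give
\[
\sum_{i=1}^k|Hu_i(x)|^2=\sup_{u\in\cK,\ \|u\|_{L^2(B_R)}=1}|Hu(x)|^2\le\frac C{V(x,R-s)}\le\frac C{V(o,R)}\Big(1-\frac sR\Big)^{-n}.
\]
We integrate over $B_r$. For $s\ge R/2$ we use $\partial_sV(o,s)\le nV(o,s)/s\le2nV(o,R)/R$. With~\eqref{Eapp}, this gives
\[
\sum_{i=1}^k\int_{B_r}u_i^2\,d\mu\le C\Big(1-\frac rR\Big)^{1-n}+2\le C\theta^{n-1}.
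\]
The left hand side is the trace of $G(R)^{-1}G(r)$. By the arithmetic-geometric mean inequality and~\eqref{Edet}, it is at least $k(1+1/\theta)^{-\theta}\ge k/e$. Hence $k\le Cq^{n-1}$.
\end{proof}

\begin{remark}
The growth condition in Case 1 of Theorem~\ref{Tliou} and the exponent $n-1$ in Theorem~\ref{TCM} are optimal. Let $H$ be a harmonic polynomial on $\R^n$. Then $X^jH$ is a homogeneous harmonic polynomial of degree $j$ in $v$. So $AX^jH=\lambda_jX^jH$, with $\lambda_j=j(j+n-2)/(n-1)$ on $SM$ and $\lambda_j=j$ on $TM$. The finite sum
\[
u=\sum_{j\ge0}\frac{X^jH}{\lambda_1\cdots\lambda_j}
\]
is therefore $L$-harmonic. It satisfies $\Pi u=H$ and has the same order of growth as $H$.
\end{remark}

\begin{remark}
We do not know whether the curvature bounds in Case 3 of Theorem~\ref{Tliou} can be removed. By Case 2, a counterexample would have to grow at least exponentially along a sequence of radii.
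\end{remark}

\end{document}
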